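\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\NCOH}{\mathbf{NCOH}_K}
\newcommand{\Mfin}{\mathcal M_{\mathrm{fin}}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\w}[1]{\lVert #1\rVert}
\newcommand{\tu}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}
\title{Co-freeness in non uniform (hyper/multi)coherence spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
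A non uniform coherence space sorts multisets of points into three
classes: strictly incoherent, neutral and strictly coherent. For every
set $K$ of arities, Boudes defined an exponential on these spaces and
proved that it is the co-free commutative comonoid.

We give a shorter proof, which starts from the definitions and assumes
nothing about exponentials, not even in the relational semantics. The
subsets of the web of a comonoid form a commutative monoid, on which
coherence induces a submultiplicative weight with values in
$\{0,1,\infty\}$. The universal morphism, read backwards, is a
homomorphism from a free commutative monoid into this one, and it is a
clique by submultiplicativity. Co-freeness in the uniform semantics and
in hypercoherences follows.
\end{abstract}

\tableofcontents

\paragraph{Notations.}
We write $(\Mfin(E),+,[\,])$ for the monoid of finite multisets on a set
$E$. It is the free commutative monoid on the generators $\eta a=[a]$,
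$a\in E$. Composition is written $\comp$, in diagrammatic order. A
relation $r\subseteq E\times F$ amounts to a function
\[
  r^-:F\to\Pow(E),\qquad r^-(b)=\{a\mid (a,b)\in r\}.
\]
A set $K\subseteq\mathbb N\setminus\{0,1\}$, possibly empty or infinite,
is fixed throughout. A \emph{tuple} $\tu a=(a_1,\dots,a_k)$ always has
its length $k$ in $K$, and tuples combined in a formula have the same
length. Functions, operations and membership act on tuples
coordinatewise. Thus $\eta\tu a=([a_1],\dots,[a_k])$, and $\tu c\in\tu S$
means that $c_i\in S_i$ for all $i$.

\section{Introduction}

\subsection{Non uniform exponentials}

In coherence spaces and hypercoherences, the points of $\oc X$ are built
from cliques of $X$. Bucciarelli and Ehrhard~\cite{BE01} introduced
\emph{non uniform} semantics, in which every finite multiset is a point
of $\oc X$ and proofs keep their whole relational interpretation. Several
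coherence relations on this web give a sound exponential.
Boudes~\cite{Bou03,Bou11} singled one out and proved that it is the
co-free commutative $\otimes$-comonoid. This is the central theorem
of~\cite[Section~4.4]{Bou11}, and it is our Theorem~\ref{theo:free}. It
is now invoked in the study of coherent
differentiation~\cite{Ehr21,EW26}.

\subsection{The former proof and the general methods}

The only proof of this theorem that we know of is Boudes's. It has three
layers.
\begin{enumerate}
\item The exponential is first shown to give a semantics of linear logic.
  In particular, $\oc f$ and the isomorphism
  $\oc(X\mathbin{\&}Y)\cong\oc X\otimes\oc Y$ are checked to be cliques,
  by arguments on doubly indexed families. This provides the comonoid
  $\oc X$ and reduces the universal property to the case of an identity.
\item A lemma, stated there without proof, gives co-freeness in the
  category $\Rel$ of sets and relations. It describes the universal
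  morphism by chains of comultiplications.
\item This morphism is shown to be a clique, by re-indexing multisets and
  by a descending induction along the chains.
\end{enumerate}

There are also general methods. Melli\`es, Tabareau and
Tasson~\cite{MTT18} obtain the co-free comonoid as a sequential limit of
equalizers. To apply their formula, one must compute these limits and
prove that they commute with the tensor. The recent criterion of
Geoffroy, Tasson and Walch~\cite[Theorem~29]{GTW26} starts from a
semantics already built, and reduces co-freeness to checking that a
candidate is a morphism. Here it would leave the first and third layers
in place.

The closest work in spirit is that of de~Paiva and
Schalk~\cite{dPS99,SdP04}, who present coherence as a valuation in an
ordered monoid, with three elements in the case of coherence spaces (see
also Lamarche~\cite{Lam95}). They lift the relational exponential, taken
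as given, by an abstract construction based on ``$\oc$-candidates''. We
borrow from them the three-valued presentation and the reading of the
structural morphisms as inequalities. It is also well known that the
relational exponential comes from free commutative monoids through the
powerset monad, see for instance~\cite{CF22,GL25}. The second step of our
proof is this standard argument.

\subsection{Contribution}

What we add is the observation that the powerset monoid which settles the
relational case also settles coherence.
\begin{enumerate}
\item The two clauses of Boudes's definition describe an ideal and a
  submonoid of $\Mfin(|X|)^k$, each given by generators. That $\oc X$ is
  a comonoid is then immediate.
\item The weight of points extends, by taking maxima, to a
  submultiplicative weight on the powerset monoid. The clique condition
  then takes one line for each of the two clauses.
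\end{enumerate}
The argument treats an arbitrary morphism directly, so the first layer
above is no longer needed and becomes a corollary. The second is proved
in a few lines. The chains, the re-indexing and the descending induction
of the third disappear.

\subsection{Contents}

Section~\ref{sec:prelim} recalls the definitions. The theorem and its
whole proof are in Subsection~\ref{sec:free}. What comes after it
consists of consequences: the semantics of linear logic and maximality
(Subsection~\ref{sec:cons}), then co-freeness in the other categories
of~\cite{Bou11} (Section~\ref{sec:variants}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{$K$-coherence spaces}

\begin{definition}\label{def:space}
A \emph{$K$-coherence space} $X$ is an at most countable set $|X|$, its
\emph{web}, with a partition of the multisets on $|X|$ of cardinality in
$K$ into three classes: \emph{strictly incoherent}, \emph{neutral} and
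\emph{strictly coherent}. Members of the last two classes are
\emph{coherent}.

A \emph{morphism} $X\to Y$, or clique of $X\multimap Y$, is a relation
$r\subseteq|X|\times|Y|$ with the following property. For every multiset
on $r$ of cardinality in $K$, if its first projection is coherent
(resp.\ strictly coherent), then so is its second projection.

The space $X\otimes Y$ has web $|X|\times|Y|$. A multiset is strictly
incoherent in it when one of its two projections is, and neutral when
both are. The space $1$ has web $\{\ast\}$ and all its multisets are
neutral.
\end{definition}

\subsection{Weights}

Order the set $\{0,1,\infty\}$ by $0<1<\infty$ and multiply as usual,
with $0\cdot\infty=0$. This product is associative, commutative and
monotone. It equals $0$ when some factor is $0$, and $1$ exactly when all
factors are $1$.

The \emph{weight} $\w{\tu a}_X$ of a tuple of points is $0$, $1$ or
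$\infty$ according as $[a_1,\dots,a_k]$ is strictly incoherent, neutral
or strictly coherent. Definition~\ref{def:space} says that weights
multiply in $X\otimes Y$, that all weights in $1$ equal $1$, and that $r$
is a morphism iff $\w{\tu a}_X\le\w{\tu b}_Y$ whenever
$\tu a\in r^-(\tu b)$.

Hence morphisms are closed under the composition and the tensor product
of $\Rel$, and the associativity, unit and symmetry bijections preserve
weights. This gives a symmetric monoidal category $\NCOH$ and a forgetful
functor $U:\NCOH\to\Rel$.

We extend the weight to tuples $\tu S$ of subsets of $|X|$ by
\[
  \w{\tu S}_X=\max\{\w{\tu a}_X\mid\tu a\in\tu S\},
  \qquad\text{where }\max\emptyset=0 .
\]
With this notation,
\begin{equation}\label{eq:morphism}
  r\text{ is a morphism }X\to Y
  \quad\text{iff}\quad
  \w{r^-(\tu b)}_X\le\w{\tu b}_Y\text{ for every tuple }\tu b .
\end{equation}

\subsection{Comonoids}

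A \emph{commutative comonoid} $(A,u,\mu)$ is an object $A$ with morphisms
$u:A\to1$ and $\mu:A\to A\otimes A$ such that, up to the associativity
and unit isomorphisms,
\begin{equation}\label{eq:comonoid}
  \mu\comp(\mu\otimes\id)=\mu\comp(\id\otimes\mu),\qquad
  \mu\comp\mathrm{sym}=\mu,\qquad
  \mu\comp(\id\otimes u)=\id .
\end{equation}
A \emph{comonoid morphism} $(A,u,\mu)\to(A',u',\mu')$ is a morphism
$h:A\to A'$ such that $h\comp u'=u$ and
$h\comp\mu'=\mu\comp(h\otimes h)$.

\section{The non uniform exponential}

\subsection{An ideal and a submonoid}

\begin{definition}[{\cite[Section~4.3]{Bou11}}]\label{def:exp}
The space $\oc X$ has web $\Mfin(|X|)$. A multiset $[x_1,\dots,x_k]$ is
strictly incoherent when there are $a_i\in x_i$ with $[a_1,\dots,a_k]$
strictly incoherent in $X$. It is neutral when it is not strictly
incoherent and one can write $x_i=[a_i^1,\dots,a_i^n]$, with a common
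$n\ge0$, so that every $[a_1^j,\dots,a_k^j]$ is neutral in $X$.
\end{definition}

In the notation of tuples, the two clauses define the sets
\[
  D_0=\{\eta\tu a+\tu y\mid\w{\tu a}_X=0,\ \tu y\text{ arbitrary}\},
  \qquad
  D_1=\{\eta\tu a^1+\dots+\eta\tu a^n\mid n\ge0,\ \w{\tu a^j}_X=1\} .
\]
The weight of $\oc X$ is $0$ on $D_0$, $1$ on $D_1\setminus D_0$ and
$\infty$ elsewhere. In each length $k$, the set $D_0$ is an ideal of
$\Mfin(|X|)^k$, meaning that it is stable under adding any tuple, and
$D_1$ is a submonoid.

\begin{example}
Let $K=\{2\}$ and let $X$ be the space of booleans, where $(t,t)$ and
$(f,f)$ have weight $1$ and $(t,f)$ has weight $0$. The pair $([t],[t])$
lies in $D_1$ only and has weight $1$. The pair $([t,f],[t,f])$ lies in
both sets and has weight $0$. The pair $([\,],[t])$ lies in neither and
has weight $\infty$.
\end{example}

Weakening, contraction and dereliction are the usual relations, where
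$x,y$ range over $\Mfin(|X|)$ and $a$ over $|X|$:
\[
  \weak=\{([\,],\ast)\},\qquad
  \cont=\{(x+y,(x,y))\},\qquad
  \der=\{([a],a)\}.
\]

\subsection{The \emph{of course} is co-free}
\label{sec:free}

\begin{theo}[co-freeness, Boudes]\label{theo:free}
For every $K$-coherence space $X$, the triple $(\oc X,\weak,\cont)$ is a
commutative comonoid of $\NCOH$ and $\der$ is a morphism $\oc X\to X$.
For every commutative comonoid $(A,u,\mu)$ and every morphism $f:A\to X$,
there is a unique comonoid morphism $f_\ast:A\to\oc X$ such that
$f_\ast\comp\der=f$. The functor $U$ sends this structure to the standard
co-free structure of $\Rel$.
\end{theo}

\begin{proof}
\emph{Step 1: $\oc X$ is a comonoid.}
Let $\tu 0=([\,],\dots,[\,])$. The relations $\weak$, $\cont$ and $\der$
are morphisms iff
\begin{equation}\label{eq:bang}
  \w{\tu 0}_{\oc X}\le1,\qquad
  \w{\tu x+\tu y}_{\oc X}\le\w{\tu x}_{\oc X}\,\w{\tu y}_{\oc X},\qquad
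  \w{\eta\tu a}_{\oc X}\le\w{\tu a}_X .
\end{equation}
If a right-hand side is $0$, the tuple on the left lies in the ideal
$D_0$. If it is $1$, that tuple lies in the submonoid $D_1$. If it is
$\infty$, there is nothing to prove. The laws~\eqref{eq:comonoid} for
$\oc X$ are the commutative monoid laws of $\Mfin(|X|)$, transposed.

\medskip
\emph{Step 2: exactly one relation satisfies the equations.}
For $S,T\subseteq|A|$ put
\[
  S\cdot T=\bigcup_{s\in S,\ t\in T}\mu^-(s,t),\qquad e=u^-(\ast).
\]
Take the inverse images of $R\times S\times T$, of $S\times T$ and of $S$
under the two sides of the three respective laws~\eqref{eq:comonoid}.
This gives $(R\cdot S)\cdot T=R\cdot(S\cdot T)$, $T\cdot S=S\cdot T$ and
$S\cdot e=S$. So $(\Pow(|A|),\cdot,e)$ is a commutative monoid.

For a relation $h\subseteq|A|\times\Mfin(|X|)$, the equations
$h\comp\weak=u$, $h\comp\cont=\mu\comp(h\otimes h)$ and $h\comp\der=f$
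read respectively
\[
  h^-([\,])=e,\qquad
  h^-(x+y)=h^-(x)\cdot h^-(y),\qquad
  h^-([a])=f^-(a).
\]
They say that $h^-$ is a monoid homomorphism extending $f^-$. Since
$\Mfin(|X|)$ is the free commutative monoid on $|X|$, they have exactly
one solution $h$.

\medskip
\emph{Step 3: this relation is a morphism.}
Let $\tu e=(e,\dots,e)$. As $u$, $\mu$ and $f$ are morphisms,
\begin{equation}\label{eq:power}
  \w{\tu e}_A\le1,\qquad
  \w{\tu S\cdot\tu T}_A\le\w{\tu S}_A\,\w{\tu T}_A,\qquad
  \w{f^-(\tu a)}_A\le\w{\tu a}_X .
\end{equation}
Indeed, the outer inequalities are instances of~\eqref{eq:morphism}. For
the middle one, any $\tu c\in\tu S\cdot\tu T$ lies in some
$\mu^-(\tu s,\tu t)$ with $\tu s\in\tu S$ and $\tu t\in\tu T$, whence
$\w{\tu c}_A\le\w{\tu s}_A\w{\tu t}_A\le\w{\tu S}_A\w{\tu T}_A$.

Now $h^-$ is a homomorphism extending $f^-$, so~\eqref{eq:power} gives,
on $D_0$ and on $D_1$ respectively,
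\begin{align*}
  \w{h^-(\eta\tu a+\tu y)}_A
    &\le\w{\tu a}_X\,\w{h^-(\tu y)}_A=0,\\
  \w{h^-(\eta\tu a^1+\dots+\eta\tu a^n)}_A
    &\le\w{\tu e}_A\,\w{\tu a^1}_X\cdots\w{\tu a^n}_X\le1 .
\end{align*}
Every other tuple has weight $\infty$ in $\oc X$. Thus
$\w{h^-(\tu x)}_A\le\w{\tu x}_{\oc X}$ for all $\tu x$, and $f_\ast=h$ is
a morphism by~\eqref{eq:morphism}.

\medskip
Finally, Step~2 uses neither weights nor countability. It therefore also
proves that $\Mfin(|X|)$, with the same three relations, is co-free in
$\Rel$, and that $U(f_\ast)=(Uf)_\ast$.
\end{proof}

\subsection{Semantics of linear logic and maximality}
\label{sec:cons}

The category $\NCOH$ is $\ast$-autonomous with finite products, and $U$
preserves this structure \cite[Section~4.2]{Bou11}. We did not need this
above. By Lafont's construction (see~\cite{Bie95,Mel09}), a
$\ast$-autonomous category with finite products and co-free commutative
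comonoids is a semantics of linear logic. One takes
$\oc g=(\der\comp g)_\ast$ and $\dig=(\id_{\oc X})_\ast$, and the
isomorphisms $\oc(X\mathbin{\&}Y)\cong\oc X\otimes\oc Y$ and
$\oc\top\cong1$ compare two co-free comonoids on one object. All of these
come from the operation $(-)_\ast$, which $U$ preserves. We thus recover
the first layer of the former proof.

\begin{corollary}[semantics of LL]
With this exponential, $\NCOH$ is a semantics of linear logic in which
every proof has its relational interpretation.
\end{corollary}

Call \emph{variant} of $\oc X$ a space $E$ whose web is a non-empty
subset of $\Mfin(|X|)$ closed under sub-multisets, and whose weight
satisfies the inequalities~\eqref{eq:bang} whenever their left-hand sides
are defined. The restrictions of $\weak$ and $\cont$ make $E$ a
commutative comonoid, and the restriction $\der_E$ of $\der$ is a
morphism $E\to X$.

\begin{corollary}[maximality]\label{cor:max}
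Let $E$ be a variant of $\oc X$.
\begin{enumerate}
\item For every tuple $\tu x$ of $|E|$, one has
  $\w{\tu x}_E\le\w{\tu x}_{\oc X}$.
\item Let $A$ and $f$ be as in Theorem~\ref{theo:free}. If the relation
  $f_\ast$ is a morphism $A\to E$, then it is the unique comonoid
  morphism $g:A\to E$ such that $g\comp\der_E=f$.
\end{enumerate}
\end{corollary}

\begin{proof}
The graph $\iota$ of the inclusion $|E|\subseteq|\oc X|$ satisfies the
equations of Step~2 for $\der_E$. So $\iota=(\der_E)_\ast$ is a morphism,
which is the first claim. As $\iota$ and $\iota\otimes\iota$ are graphs
of injections, they are monomorphisms. Hence a morphism $g:A\to E$ is a
comonoid morphism with $g\comp\der_E=f$ iff $g\comp\iota$ satisfies the
equations of Step~2 for $f$, that is, iff $g\comp\iota=f_\ast$.
\end{proof}

\section{Uniform semantics and hypercoherences}
\label{sec:variants}

Assume now that $K$ is not empty. Each class of spaces below contains $1$
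and is closed under $\otimes$, and we regard it as a full sub-category of
$\NCOH$.

\subsection{Determinism}

A space is \emph{weakly reflexive} when its tuples of weight $1$ are
constant. A \emph{clique} (resp.\ \emph{anti-clique}) is a subset of the
web all of whose tuples have weight at least $1$ (resp.\ at most $1$). If
$a$ and $b$ both belong to a clique and to an anti-clique, then
$(a,b,\dots,b)$ has weight $1$. In a weakly reflexive space this forces
$a=b$, which is determinism.

A sum of constant tuples is constant, so $\oc X$ is weakly reflexive when
$X$ is. Theorem~\ref{theo:free} therefore holds unchanged among weakly
reflexive spaces.

\subsection{Uniform spaces}

A space is \emph{reflexive}, or uniform, when its tuples of weight $1$
are exactly the constant ones. These are the coherence spaces for
$K=\{2\}$ and the multicoherences for $K=\mathbb N\setminus\{0,1\}$. For
reflexive $X$, let $\oc_uX$ be the restriction of $\oc X$ to the
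multisets whose support is a clique.

\begin{corollary}\label{cor:unif}
Among reflexive spaces, $\oc_uX$ is the co-free commutative comonoid on
$X$.
\end{corollary}

\begin{proof}
Every constant tuple $(x,\dots,x)$ lies in $D_1$. It avoids $D_0$ in all
lengths iff the support of $x$ is a clique. So $\oc_uX$ is a reflexive
variant of $\oc X$. If $A$ is reflexive and $(c,x)\in f_\ast$, then
$1=\w{(c,\dots,c)}_A\le\w{(x,\dots,x)}_{\oc X}$ in all lengths, and so
$x\in|\oc_uX|$. Corollary~\ref{cor:max} applies.
\end{proof}

\subsection{Hypercoherences}

Let $K=\mathbb N\setminus\{0,1\}$. A \emph{non uniform hypercoherence} is
a weakly reflexive space in which the weight of a tuple depends only on
its set of entries. Non-empty finite sets then have a weight. The
reflexive ones are the usual hypercoherences.

The exponential $\oc_hX$ of such a space \cite[Section~5.4]{Bou11} has
web $\Mfin(|X|)$. A \emph{section} of $\tu x$ is a set which meets every
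$x_i$ and is contained in the union of their supports. The weight of
$\tu x$ in $\oc_hX$ is $0$ if it has a section of weight $0$. Failing
that, it is $1$ if $\tu x=(x,\dots,x)$ and $\{a\}$ has weight $1$ for all
$a\in x$. Otherwise it is $\infty$.

\begin{corollary}
Among non uniform hypercoherences, $\oc_hX$ is the co-free commutative
comonoid on $X$. If $X$ is reflexive, the restriction of $\oc_hX$ to
$|\oc_uX|$ is co-free among hypercoherences.
\end{corollary}

\begin{proof}
By definition, $\oc_hX$ is a non uniform hypercoherence. A section of
$\tu x$ is a section of $\tu x+\tu y$, and the entries of $\tu a$ form a
section of $\eta\tu a$. So the tuples of weight $0$ form an ideal
containing $D_0$. By weak reflexivity of $X$, the condition in the second
clause describes $D_1$. As in Step~1, it follows that $\oc_hX$ is a
variant of $\oc X$.

Let $A$ be a non uniform hypercoherence and let
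$\tu c\in f_\ast^-(\tu x)$. If $\tu x$ has weight $1$ in $\oc_hX$, then
$\tu x\in D_1$ and so $\w{\tu c}_A\le1$. Suppose that $\tu x$ has a
section $s$ of weight $0$. Form tuples $\tu c'$ and $\tu x'$ indexed by
the pairs $(i,a)$ with $a\in s$ and $a\in x_i$, with entries $c_i$ and
$x_i$ at $(i,a)$. Choosing $a$ at $(i,a)$ shows that $\tu x'\in D_0$.
Moreover $\tu c'$ has the same set of entries as $\tu c$. Hence
$\w{\tu c}_A=\w{\tu c'}_A\le\w{\tu x'}_{\oc X}=0$. So $f_\ast$ is a
morphism $A\to\oc_hX$, and Corollary~\ref{cor:max} applies.

If $X$ is reflexive, the restriction to $|\oc_uX|$ is still a variant. It
is reflexive, because a section of one of its constant tuples is a subset
of a clique. If $A$ is reflexive too, $f_\ast$ lands in this restriction
by the proof of Corollary~\ref{cor:unif}, and Corollary~\ref{cor:max}
applies again.
\end{proof}

\section{Conclusion and further works}

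Co-freeness rests on one system of three inequalities, met twice: on
multisets in~\eqref{eq:bang} and on subsets of a comonoid
in~\eqref{eq:power}. The two clauses of Definition~\ref{def:exp} list
exactly the tuples whose weight this system forces to be $0$, or at most
$1$. In other words, the weight of $\oc X$ is its greatest solution.

We have not revisited the results of~\cite{Bou11} on the neutral functor
and on extensional collapses. Nor have we addressed the question, asked
there, of making the general construction of~\cite{BE01} produce co-free
exponentials. One could try weights in a phase space for this purpose,
but the different arities would then have to be treated together, whereas
the proof of Theorem~\ref{theo:free} handles each of them separately.

\end{document}
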